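\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sy}{\mathcal S_{1,1}^m}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exact range of operators of type $(1,1)$]{The exact range of pseudo-differential operators of type $(1,1)$ on Triebel--Lizorkin and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

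\begin{abstract}
Park proved a localized estimate showing that operators of type $(1,1)$ and order $m$ map $F_\infty^{s+m,q}$ to $F_\infty^{s,q}$ when $s>\max(0,d/q-d)$. We prove a version of this estimate for every $s>0$, and an optimal weak-type estimate at the endpoint $s=d/q-d$, $q<1$. We also determine the exact range of the class on the Triebel--Lizorkin and Besov scales. It is attained by a single operator, which for instance maps $F_\infty^{m,q}$ onto $bmo$ for all $0<q\le1$. Finally, we find all pairs of spaces in the two scales between which the whole class is bounded.
\end{abstract}

\maketitle

\section{Introduction}

We write $S$ for the Schwartz class on $\R^d$ and $S'$ for its dual. A smooth function $a$ lies in H\"ormander's class $\Sy$ when
\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le c_{\alpha,\beta}(1+|\xi|)^{m-|\alpha|+|\beta|}
\]
for all $\alpha,\beta$. It acts on $S$ by
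\[
T_{[a]}f(x)=\int_{\R^d}a(x,\xi)\widehat f(\xi)e^{2\pi i\langle x,\xi\rangle}\,d\xi .
\]

Such operators can move high frequencies to low ones, and Ching \cite{Ch} used this to construct one of order $0$ that is unbounded on $L^2$. Stein (unpublished) and Meyer \cite{Me} showed that boundedness returns on Sobolev spaces of positive order. Bourdaud \cite{Bo} and H\"ormander \cite{Ho} studied the adjoints and the role of the twisted diagonal. Put
\[
\tau_p:=\frac d{\min(1,p)}-d,\qquad \tau_{p,q}:=\max(\tau_p,\tau_q).
\]
The following theorem collects results of Runst \cite{Ru}, Bourdaud \cite{Bo}, Torres \cite{To} and Johnsen \cite{Jo1}.

\begin{thmA}
For $a\in\Sy$ the operator $T_{[a]}$ maps
\begin{enumerate}
\item $F_p^{s+m,q}$ to $F_p^{s,t}$ if $p<\infty$, $q\le t$ and $s>\tau_{p,t}$;
\item $B_p^{s+m,q}$ to $B_p^{s,q}$ if $s>\tau_p$;
\item $F_p^{m,1}$ to $L^p$ if $1\le p<\infty$, and $B_\infty^{m,1}$ to $L^\infty$.
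\end{enumerate}
\end{thmA}

When $p=\infty$, neither density nor duality defines the operator. Following \cite{Jo1,Jo2,Pa}, let $T^N_{[a]}$ be the operator on $S'$ with symbol $(\Phi_N*a(\cdot,\xi))(x)\,\widehat\Phi(2^{-N}\xi)$, where $\Phi_N$ is the approximate identity of Section \ref{s2}. We set
\begin{equation}\label{def}
T_{[a]}f:=\lim_{N\to\infty}T^N_{[a]}f
\end{equation}
when the limit exists. For $f\in S$ this agrees with the integral above. With the limit taken in $S'$, Park \cite{Pa} proved the following result.

\begin{thmB}
Let $a\in\Sy$, $0<q<\infty$ and $s>\tau_q$. Then, uniformly in $\mu\ge1$,
\begin{equation}\label{park}
\sup_{P\in\D_\mu}\Big(\frac1{|P|}\int_P\sum_{k\ge\mu}2^{skq}|\Pi_kT_{[a]}f|^q\Big)^{1/q}\lesssim\|f\|_{m,\mu},
\end{equation}
where $\|f\|_{m,\mu}$ is the localized $F_\infty^{s+m,q}$ quasi-norm \eqref{locnorm}. Hence $T_{[a]}$ maps $F_\infty^{s+m,q}$ to $F_\infty^{s,q}$. Moreover, $T_{[a]}$ maps $F_\infty^{m,1}$ to $bmo$.
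\end{thmB}

Park also showed that \eqref{park} fails for $s\le\tau_q$, and that the conditions on $s$ in Theorem A are necessary when the two spaces have the same indices $p,q$. For the mapping $F_\infty^{s+m,q}\to F_\infty^{s,q}$ with $q\le1$, necessity was left open \cite[Remark 2.3]{Pa}. The sharpness results of \cite{BHYY} for almost diagonal matrices at $p=\infty$ do not cover $q<1$ either.

In this paper we determine what happens at and below these thresholds. If the Littlewood--Paley pieces on the left of \eqref{park} are replaced by local polynomial oscillations, the inequality holds for all $s>0$. With the Littlewood--Paley pieces kept, it holds at $s=\tau_q$, $q<1$, in the weak space $L^{q,\infty}$ and in no smaller Lorentz space. The oscillation space is the exact range of the class, since one operator of Ching's type maps onto it. This leads to a classification of all pairs of Triebel--Lizorkin or Besov spaces between which the class is bounded, and in particular answers Park's question. These results concern the whole class. We do not give a boundedness criterion for an individual symbol.

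Several ingredients come from earlier work. Reducing $T_{[a]}f$ to a series with spectra in dyadic balls is the usual paradifferential argument \cite{Me,Ru,Jo1,Pa}. Spaces of such series were described through polynomial approximation by Hedberg and Netrusov \cite{HN}; we adapt their approach so that it includes $F_\infty^{s,q}$. Surjectivity onto $bmo$ uses the stopping-time and iteration scheme of Varopoulos and Garnett \cite{Va,Ga}, see also \cite{HR}. Our main counterexample is a deterministic relative of the random construction of Christ and Seeger \cite{CS} used in \cite{Pa}.

Section \ref{s2} states the results and Section \ref{s3} contains the tools. The positive results are proved in Section \ref{s4} and the negative ones in Section \ref{s5}.

\section{Statements of main results}\label{s2}

\subsection*{Notations}
For $k\ge0$, $\D_k$ is the family of half-open dyadic cubes of side $2^{-k}$. A cube $Q$ has side $l(Q)$, lower corner $x_Q$, indicator $\chi_Q$ and concentric dilates $cQ$. The mean of $g$ over $Q$ is $g_Q$. Two cubes \emph{touch} if their closures meet. The class $\E(R)$ consists of the tempered distributions with spectrum in $\{|\xi|\le R\}$, and $e_1=(1,0,\dots,0)$. The constants in the inequalities of the positive results do not depend on $\mu$.

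\subsection*{Function spaces}
Let $\widehat\phi$ be smooth and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{k\in\mathbb Z}\widehat\phi(2^{-k}\xi)=1$ for $\xi\neq0$. Put
\[
\phi_k=2^{kd}\phi(2^k\cdot),\qquad \widehat\Phi=1-\sum_{k\ge1}\widehat{\phi_k},\qquad \Phi_k=2^{kd}\Phi(2^k\cdot).
\]
Thus $\widehat\Phi=1$ for $|\xi|\le1$, $\widehat\Phi=0$ for $|\xi|\ge2$, and $\widehat\phi(e_1)=1$. Let $\Pi_0f=\Phi*f$ and $\Pi_kf=\phi_k*f$ for $k\ge1$.

Throughout, $X$ is $B_p^{s,q}$ or $F_p^{s,q}$ with $s\in\R$ and $0<p,q\le\infty$, and $X^m$ is the same space with $s+m$ in place of $s$. For a sequence of functions $\bh=\{h_k\}_{k\ge0}$ let
\[
\nn{\bh}_{B_p^{s,q}}=\|\{2^{sk}h_k\}\|_{l^q(L^p)},\qquad
\nn{\bh}_{F_p^{s,q}}=\|\{2^{sk}h_k\}\|_{L^p(l^q)}\quad(p<\infty).
\]
We set $F_\infty^{s,\infty}=B_\infty^{s,\infty}$. For $q<\infty$ and $\mu\ge0$ let
\begin{gather*}
[\bh]_\mu=\sup_{P\in\D_\mu}\Big(\frac1{|P|}\int_P\sum_{k\ge\mu}2^{skq}|h_k|^q\Big)^{1/q},\\
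\nn{\bh}_\mu=\max\Big\{\sup_{k<\mu}2^{sk}\|h_k\|_\infty,\ [\bh]_\mu\Big\},\qquad
\nn{\bh}_{F_\infty^{s,q}}=\sup_{\mu\ge0}\nn{\bh}_\mu .
\end{gather*}
Then $\|f\|_X:=\nn{\{\Pi_kf\}}_X$, and
\begin{equation}\label{locnorm}
\|f\|_{m,\mu}:=\nn{\{2^{km}\Pi_kf\}}_\mu .
\end{equation}
For $F_\infty^{s,q}$ our quasi-norm is equivalent to the one in \cite{FJ,Pa}, because $F_\infty^{s,q}\hookrightarrow B_\infty^{s,\infty}$. We use
\[
\|g\|_{bmo}=\sup_{l(Q)<1}|g-g_Q|_Q+\sup_{l(Q)\ge1}|g|_Q ,
\]
with suprema over all cubes. The bounded uniformly continuous functions, with the supremum norm, form the space $C_u$.

The letter $Y$ denotes $B_{p_1}^{s_1,q_1}$ or $F_{p_1}^{s_1,q_1}$. We shall use these standard facts \cite{ST,Tr1,Tr2}.
\begin{itemize}
\item[(E1)] $X\hookrightarrow Y$ forces $p\le p_1$ and $s-d/p\ge s_1-d/p_1$. The embedding holds if $p\le p_1$ and the last inequality is strict.
\item[(E2)] Let $p\le p_1$ and $s-d/p=s_1-d/p_1$. Then $B_p^{s,q}\hookrightarrow B_{p_1}^{s_1,q_1}$ if $q\le q_1$, and $F_p^{s,q}\hookrightarrow B_{p_1}^{s_1,q_1}$ forces $p\le q_1$. If $p<p_1$, then $F_p^{s,q}\hookrightarrow F_{p_1}^{s_1,q_1}$ and $B_p^{s,\infty}\hookrightarrow F_\infty^{s-d/p,q_1}$ for all $q,q_1$.
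\item[(E3)] $F_p^{s,q}\hookrightarrow F_p^{s,t}$ if and only if $q\le t$. Also $F_p^{0,2}=L^p$ for $1<p<\infty$, and $F_\infty^{0,2}=bmo$.
\end{itemize}

\subsection{Positive results}
Our first two theorems extend \eqref{park}.

\begin{theorem}\label{local}
Let $a\in\Sy$, $0<q<\infty$, $s>0$ and $\mu\ge1$, and let $M>s$ be an integer. If $\|f\|_{m,\mu}<\infty$, then \eqref{def} converges almost everywhere and in $L^q_{loc}$, and
\[
\sup_{P\in\D_\mu}\Big(\frac1{|P|}\sum_{Q\subset P}l(Q)^{-sq}\inf_{\deg\pi<M}\int_{3Q}|T_{[a]}f-\pi|^q\Big)^{1/q}\lesssim\|f\|_{m,\mu}.
\]
Here $Q$ runs over dyadic cubes and $\pi$ over polynomials.
\end{theorem}

\begin{theorem}\label{weak}
Let $a\in\Sy$, $0<q<1$ and $s=\tau_q$. In both cases below, \eqref{def} converges in $S'$ when the right side is finite.
\begin{enumerate}
\item For $\mu\ge1$, $P\in\D_\mu$ and $\lambda>0$,
\[
\frac{\lambda^q}{|P|}\sum_{k\ge\mu}\big|\{x\in P:2^{sk}|\Pi_kT_{[a]}f(x)|>\lambda\}\big|\lesssim\|f\|_{m,\mu}^q .
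\]
\item For $q\le p<\infty$ and $\lambda>0$,
\[
\lambda\,\big\|\big(\#\{k:2^{sk}|\Pi_kT_{[a]}f|>\lambda\}\big)^{1/q}\big\|_{L^p}\lesssim\|f\|_{F_p^{s+m,q}} .
\]
\end{enumerate}
\end{theorem}

We next describe the range. An exponent $0<r<\infty$ is \emph{allowed} for $X$ if
\[
r\le p\ \ (X=B_p^{s,q}),\qquad r<\min(p,q)\ \ (X=F_p^{s,q},\ p<\infty),\qquad r\le q\ \ (X=F_\infty^{s,q}).
\]
For $s>0$ fix an allowed $r$ and an integer $M>s$. For $g\in L^r_{loc}$ put
\[
\osc(g,Q)=\inf_{\deg\pi<M}\Big(\frac1{|Q|}\int_{3Q}|g-\pi|^r\Big)^{1/r},\qquad
\omega_k(g)=\sum_{Q\in\D_k}\osc(g,Q)\chi_Q ,
\]
where only $\pi=0$ is permitted if $Q\in\D_0$. Consider the condition
\begin{equation}\label{C}
s>0,\qquad\text{or}\qquad s=0,\ q\le1,\ \text{and also } q\le p \text{ if } X=B_p^{0,q}.
\end{equation}
Under \eqref{C} define
\[
\mathcal R(X)=\begin{cases}
\{g\in L^r_{loc}:\ \nn{\{\omega_k(g)\}}_X<\infty\},& s>0,\\
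L^p,& s=0,\ p<\infty,\\
bmo,& X=F_\infty^{0,q},\\
C_u,& X=B_\infty^{0,q},
\end{cases}
\]
with the natural quasi-norms. The extremal symbol is the following variant of Ching's, whose terms have disjoint supports:
\[
a_*(x,\xi)=\sum_{k\ge0}2^{km}\,\widehat\Phi\big(2^{-k}(\xi-\nu_k)\big)e^{-2\pi i\langle\nu_k,x\rangle}\in\Sy,\qquad \nu_k=2^{k+4}e_1 .
\]

\begin{theorem}\label{range}
Assume \eqref{C}. For all $a\in\Sy$ and $f\in X^m$ the limit \eqref{def} exists almost everywhere, and $T_{[a]}:X^m\to\mathcal R(X)$ is bounded. Conversely, every $g\in\mathcal R(X)$ equals $T_{[a_*]}f$ for some $f$ with $\|f\|_{X^m}\lesssim\|g\|_{\mathcal R(X)}$.
\end{theorem}

In particular $\mathcal R(X)$ does not depend on $r$ or $M$, and it is the smallest possible target among all spaces of functions.

We call $X$ \emph{regular} if one of the following holds:
\begin{itemize}
\item[(R1)] $s>\tau_p$;
\item[(R2)] $s=0$, $1<p\le\infty$ and $q\le1$;
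\item[(R3)] $s=\tau_p$, $p\le1$ and $\rho\le1$, where $\rho=p$ if $X=F_p^{s,q}$ with $p<1$, and $\rho=\max(p,q)$ otherwise.
\end{itemize}
Regular spaces satisfy \eqref{C}. The pair $(X,Y)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A1)] (R1) holds, $X\hookrightarrow Y$, and $s>\tau_t$ in case $(X,Y)=(F_p^{s,q},F_p^{s,t})$;
\item[(A2)] (R2) holds and $F_p^{0,2}\hookrightarrow Y$;
\item[(A3)] (R3) holds and $B_\rho^{\tau_\rho,\infty}\hookrightarrow Y$.
\end{itemize}

\begin{theorem}\label{suff}
Let $a\in\Sy$. If $X$ is regular and $f\in X^m$, then \eqref{def} also converges in $S'$, to the same limit. If $(X,Y)$ is admissible, then $T_{[a]}:X^m\to Y$ is bounded.
\end{theorem}

\subsection{Negative results}

\begin{theorem}\label{nec}
\begin{enumerate}
\item If $\|T_{[a_*]}f\|_Y\lesssim\|f\|_{X^m}$ for all $f\in S$, then $(X,Y)$ is admissible.
\item If \eqref{C} fails, there is $f\in X^m$ such that $T^N_{[a_*]}f$ diverges on a set of positive measure.
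\end{enumerate}
\end{theorem}

Thus admissibility is necessary and sufficient for the whole class to map $X^m$ boundedly to $Y$. We record one case.

\begin{corollary}\label{cor}
Let $0<p,q,t\le\infty$. Every $T_{[a]}$ with $a\in\Sy$ is bounded from $F_p^{s+m,q}$ to $F_p^{s,t}$ if and only if
\[
q\le t\ \text{ and }\ s>\tau_{p,t},\qquad\text{or}\qquad s=0,\ p>1,\ q\le1,\ t\ge2 .
\]
In particular, $s>\tau_q$ is necessary for $F_\infty^{s+m,q}\to F_\infty^{s,q}$, for every $q$.
\end{corollary}

The last theorem shows that the weak space in Theorem \ref{weak}(1) cannot be replaced by a smaller Lorentz space, however small the fine index of the domain is.

\begin{theorem}\label{carpet}
Let $0<t<1$, $s=\tau_t$ and $\mu\ge1$. There is a sequence $f_n\in S$, bounded in $F_p^{s+m,q}$ for each choice of $0<p,q\le\infty$, such that for every $0<\gamma<\infty$ and all large $n$
\[
\sup_{P\in\D_\mu}\big\|2^{sk}\Pi_kT_{[a_*]}f_n(x)\big\|_{L^{t,\gamma}(P\times\{k\ge\mu\})}\gtrsim n^{1/\gamma}.
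\]
Here $P\times\{k\ge\mu\}$ carries the product of Lebesgue and counting measure.
\end{theorem}

\section{Maximal inequalities and key lemmas}\label{s3}

\subsection{Maximal inequalities}
Fix an allowed $r$ and put $\vartheta=\min(1,r,q)$. Let $\NN$ stand for $\nn{\cdot}_X$, $\nn{\cdot}_\mu$ or $[\cdot]_\mu$. In the last two cases $X=F_\infty^{s,q}$. Minkowski's inequality gives
\begin{equation}\label{conv}
\NN\Big(\Big\{\Big(\sum_n|h_{n,k}|^\vartheta\Big)^{1/\vartheta}\Big\}_k\Big)^\vartheta\le\sum_n\NN(\{h_{n,k}\}_k)^\vartheta .
\end{equation}
With $h_k=0$ for $k<0$, the definitions give, for $n\ge0$,
\begin{align}
\NN(\{h_{k-n}\}_k)&\le(n+1)^{1/q}2^{sn}\NN(\bh)&&\text{for }\NN=\nn{\cdot}_X,\ \nn{\cdot}_\mu,\label{down}\\
\NN(\{h_{k+n}\}_k)&\le2^{-sn}\NN(\bh)&&\text{for }\NN=\nn{\cdot}_X,\ [\cdot]_\mu.\label{up}
\end{align}
The factor $(n+1)^{1/q}$ accounts for the at most $n$ indices below $\mu$, which are estimated in $L^\infty$. Note also that $2^{sk}\|h_k\|_p\le\nn{\bh}_X$, and that $\nn{\bh}_X$ does not increase with $q$.

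We call $\bh$ \emph{band-limited} if $h_k\in\E(A2^k)$ for a fixed $A$, on which constants may depend. By \eqref{down}, a shift of the index reduces matters to $A=1/2$ without changing $\sum_kh_k$. We call $\bh$ a \emph{step sequence} if $h_k$ is constant on each cube of $\D_k$. We use Nikol'skii's inequality \cite{Tr1},
\[
\|h\|_{t_2}\lesssim R^{d/t_1-d/t_2}\|h\|_{t_1},\qquad h\in\E(R),\quad 0<t_1\le t_2\le\infty,
\]
and we fix $\Psi\in S\cap\E(1)$ with $\Psi(0)=1$. With $D=2d+1$ and $\sigma=D/r$, put
\[
\A_kh(x)=\Big(\int\frac{2^{kd}|h(y)|^r\,dy}{(1+2^k|x-y|)^{D}}\Big)^{1/r},\qquad
h_k^*(x)=\sup_y\frac{|h_k(y)|}{(1+2^k|x-y|)^\sigma}.
\]
Thus $h_k^*$ is Peetre's maximal function at the scale given by its subscript. We have $h_k^*(y)\le(1+2^k|x-y|)^\sigma h_k^*(x)$. If $\bh$ is band-limited, a reproducing formula gives $|\partial^\alpha h_k|\lesssim2^{k|\alpha|}h_k^*$.

The next lemma is essentially known \cite{Pe,FJ,Pa}.

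\begin{lemma}\label{max}
For every $\bh$ we have $\NN(\{\A_kh_k\})\lesssim\NN(\bh)$. If $\bh$ is band-limited or a step sequence, then $\NN(\bh^*)\lesssim\NN(\bh)$.
\end{lemma}

\begin{proof}
For Besov norms, and for the $L^\infty$ terms of $\nn{\cdot}_\mu$, the first claim is Young's inequality. For $F_p^{s,q}$ with $p<\infty$, we have $(\A_kh)^r\lesssim\mathcal M(|h|^r)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality \cite{FS} on $L^{p/r}(l^{q/r})$ then applies.

For $[\cdot]_\mu$, H\"older's inequality lets us take $r=q$. If $k\ge\mu$, $P\in\D_\mu$ and $y\in P+2^{-\mu}\nu$ with $\nu\in\mathbb Z^d$, then
\[
\int_P2^{kd}(1+2^k|x-y|)^{-D}dx\lesssim(1+|\nu|)^{-d-1}.
\]
Now use Fubini's theorem and sum over $\nu$.

For the second claim, observe that $|h_k(z)|\lesssim\A_kh_k(z)$. This is clear for a step sequence. For a band-limited sequence it is Nikol'skii's inequality applied to $y\mapsto h_k(y)\Psi(2^k(z-y))$. Since $\A_kh(z)\le(1+2^k|x-z|)^\sigma\A_kh(x)$, we obtain $h_k^*\lesssim\A_kh_k$.
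\end{proof}

\subsection{Key lemmas}
Under \eqref{C}, $\nn{\bh}_X<\infty$ implies $\sum_k|h_k|<\infty$ almost everywhere. For $s>0$ this follows from the geometric decay of $\|h_k\|_p$. For $s=0$ we have
\begin{equation}\label{zero}
\begin{aligned}
\Big\|\sum_k|h_k|\Big\|_p&\le\nn{\bh}_X&&\text{if }X\ne F_\infty^{0,q},\\
\frac1{|P|}\int_P\sum_{k\ge\mu}|h_k|&\le\nn{\bh}_X&&\text{if }X=F_\infty^{0,q},\ P\in\D_\mu .
\end{aligned}
\end{equation}
So under \eqref{C} we may define $\widetilde X$ as the space of sums $g=\sum_ku_k$ with $u_k\in\E(2^{k-1})$ and $\nn{\bu}_X<\infty$. Its quasi-norm is the infimum of $\nn{\bu}_X$ over all such representations.

\begin{lemma}\label{synth}
Let $\NN$ be $\nn{\cdot}_X$ or $\nn{\cdot}_\mu$, and let $\bh$ be band-limited or a step sequence. Suppose that $v_{k,n}\in\E(2^{k+n+2})$ and $|v_{k,n}|\le C_K2^{-nK}h_k^*$ for all $k,n\ge0$ and all $K$. Then $u_j=\sum_{k+n=j}v_{k,n}$ is band-limited and $\NN(\bu)\lesssim\NN(\bh)$.
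\end{lemma}

\begin{proof}
We have $|u_j|\le C_K\sum_n2^{-nK}h^*_{j-n}$. Take $K>s$ and use \eqref{conv}, \eqref{down} and Lemma \ref{max}.
\end{proof}

\begin{lemma}\label{smooth}
Assume \eqref{C}. Let $\boldsymbol\lambda$ be a nonnegative step sequence with $\nn{\boldsymbol\lambda}_X<\infty$. Let $w_k$ be smooth, with $|\partial^\alpha w_k|\le C_\alpha2^{k|\alpha|}\lambda_k$ for all $\alpha$. Then $\|\sum_kw_k\|_{\widetilde X}\lesssim\nn{\boldsymbol\lambda}_X$.
\end{lemma}

\begin{proof}
Put $v_{k,0}=\Phi_k*w_k$ and $v_{k,n}=\phi_{k+n}*w_k$ for $n\ge1$, so that $w_k=\sum_nv_{k,n}$. Clearly $|v_{k,0}|\lesssim\lambda_k^*$. All moments of $\phi$ vanish, so Taylor's formula gives, for $n\ge1$,
\[
|v_{k,n}(x)|\lesssim\lambda_k^*(x)\int|\phi_{k+n}(y)|\,(2^k|y|)^K(1+2^k|y|)^\sigma dy\lesssim2^{-nK}\lambda_k^*(x).
\]
Since $\sum_k\lambda_k^*<\infty$ almost everywhere, the double series may be rearranged. Now apply Lemma \ref{synth}.
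\end{proof}

For a band-limited sequence $\bu$ and $Q\in\D_k$, put $\beta_Q=\int_Q|u_k|$. For $0<t\le1$ we have
\begin{equation}\label{mass}
\beta_Q\lesssim|Q|u_k^*(x)=|Q|^{1/t}2^{k\tau_t}u_k^*(x),\qquad x\in Q.
\end{equation}
If $A=1/2$ and $g=\sum_ku_k$ in $S'$, then $\Pi_jg=\sum_{k\ge j}\Pi_ju_k$. Hence, for every $K$,
\begin{equation}\label{kernel}
|\Pi_jg(x)|\lesssim_K2^{jd}\sum_{l(Q)\le2^{-j}}\beta_Q(1+2^j|x-x_Q|)^{-K}.
\end{equation}

\begin{lemma}\label{reg}
Let $X$ be regular.
\begin{enumerate}
\item If $\bu$ is band-limited, then $\sup_{P\in\D_0}\int_P\sum_k|u_k|\lesssim\nn{\bu}_X$. Hence $\sum_ku_k$ converges in $S'$ when $\nn{\bu}_X<\infty$, and $X\hookrightarrow\widetilde X$.
\item Under \textup{(R3)}, $\widetilde X\hookrightarrow B_\rho^{\tau_\rho,\infty}$.
\item $\widetilde X=X$ if $X=B_p^{s,q}$ with $s>\tau_p$, or if $X=F_p^{s,q}$ with $s>\tau_{p,q}$.
\end{enumerate}
\end{lemma}

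\begin{proof}
Under (R1), Nikol'skii's inequality gives $\|u_k\|_{\max(1,p)}\lesssim2^{k(\tau_p-s)}\nn{\bu}_X$, which proves the bound in (1). Under (R2), use \eqref{zero}. Under (R3), put $\Lambda(P)=\sum_{Q\subset P}\beta_Q$. We claim that
\begin{equation}\label{Lam}
\sup_{j\ge0}\sum_{P\in\D_j}\Lambda(P)^\rho\lesssim\nn{\bu}_X^\rho .
\end{equation}

For $X=F_1^{0,q}$ this follows from \eqref{zero}. For $X=B_p^{s,q}$ we have $p,q\le\rho\le1$, so \eqref{mass} gives
\[
\sum_{P\in\D_j}\Lambda(P)^\rho\le\sum_k\Big(\sum_{Q\in\D_k}\beta_Q^p\Big)^{\rho/p}\lesssim\sum_k\big(2^{sk}\|u_k^*\|_p\big)^\rho\lesssim\nn{\bu}_X^\rho .
\]
For $X=F_p^{s,q}$ with $p<1$, let $G=\sup_k2^{sk}u_k^*$ and $V=\|G\|_{L^p(P)}$. By \eqref{mass}, $\beta_Q\lesssim\min(|Q|^{1/p}G(x),V)$ whenever $x\in Q\subset P$. Therefore
\[
\Lambda(P)=\int_P\sum_{x\in Q\subset P}\frac{\beta_Q}{|Q|}\,dx\lesssim\int_P\sum_{k\in\mathbb Z}\min\big(2^{-k\tau_p}G,2^{kd}V\big)\lesssim\int_PG^pV^{1-p}=V.
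\]
Taking $p$th powers and summing over $P$ proves \eqref{Lam}.

The case $j=0$ of \eqref{Lam} completes the bound in (1). The embedding in (1) follows by taking $u_k=\Pi_kf$.

By \eqref{kernel}, $|\Pi_jg(x)|\lesssim2^{jd}\sum_{P\in\D_j}\Lambda(P)(1+2^j|x-x_P|)^{-K}$. With $K>d/\rho$ this gives $2^{j\tau_\rho\rho}\|\Pi_jg\|_\rho^\rho\lesssim\sum_{P\in\D_j}\Lambda(P)^\rho$, and (2) follows.

Part (3) is the dyadic ball criterion \cite{Ya,Pa}, and we recall its proof. Choose an allowed $r\le1$ with $s>\tau_r$. Nikol'skii's inequality for $y\mapsto\phi_j(x-y)u_{j+n}(y)$, with $\Phi$ in place of $\phi_0$, gives $|\Pi_ju_{j+n}|\lesssim2^{n\tau_r}\A_ju_{j+n}$. By \eqref{conv}, Lemma \ref{max} and \eqref{up},
\[
\|g\|_X^\vartheta\lesssim\sum_{n\ge0}2^{n(\tau_r-s)\vartheta}\nn{\bu}_X^\vartheta\lesssim\nn{\bu}_X^\vartheta.\qedhere
\]
\end{proof}

\section{Proof of positive results}\label{s4}

\subsection{Reduction to band-limited series}

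\begin{proposition}\label{red}
Let $s\in\R$ be arbitrary.
\begin{enumerate}
\item Let $a\in\Sy$ and $f\in S'$. Put $u_N=T_{[a]}^Nf-T_{[a]}^{N-1}f$, with $T^{-1}_{[a]}=0$. Then $\bu$ is band-limited, $\nn{\bu}_X\lesssim\|f\|_{X^m}$ and $\nn{\bu}_\mu\lesssim\|f\|_{m,\mu}$.
\item Let $u_k\in\E(2^{k-1})$ and $\nn{\bu}_X<\infty$. Then $f=\sum_k2^{-km}e^{2\pi i\langle\nu_k,\cdot\rangle}u_k$ satisfies $\|f\|_{X^m}\lesssim\nn{\bu}_X$ and
\[
\Big|T^N_{[a_*]}f-\sum_{k\le N-5}u_k\Big|\lesssim u^*_{N-4}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose cutoffs $\zeta_k$, equal to $1$ near the spectrum of $\Pi_kf$ and supported where $1+|\xi|\approx2^k$, with $|\partial^\alpha\zeta_k|\lesssim2^{-k|\alpha|}$. With convolution in $x$, put
\[
b_{k,0}=(\Phi_k*a)\zeta_k,\qquad b_{k,n}=(\phi_{k+n}*a)\zeta_k\quad(n\ge1),\qquad v_{k,n}=T_{[b_{k,n}]}\Pi_kf .
\]
Then $T^N_{[a]}f=\sum_{k+n\le N}v_{k,n}$. The spectrum of $v_{k,n}$ lies in the sum of the $x$-spectrum of $b_{k,n}$ and the spectrum of $\Pi_kf$ \cite{Jo1}. Hence $v_{k,n}\in\E(2^{k+n+2})$.

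Taylor's formula in $x$ and the vanishing moments of $\phi$ give $|\partial_\xi^\alpha b_{k,n}|\lesssim2^{km-k|\alpha|-nK}$ for every $K$. After integration by parts in $\xi$, the kernel of $T_{[b_{k,n}]}$ is bounded by
\[
C_K2^{km-nK}2^{kd}(1+2^k|x-y|)^{-\sigma-d-1}.
\]
Thus $|v_{k,n}|\lesssim2^{-nK}h_k^*$ with $h_k=2^{km}\Pi_kf$, and Lemma \ref{synth} applies.

(2) The $k$th term of $f$ has spectrum in $\{|\xi-\nu_k|\le2^{k-1}\}$, and its supremum norm grows at most geometrically in $k$. So the series converges in $S'$. Moreover $2^{jm}|\Pi_jf|\lesssim\sum_{k=j-5}^{j-3}u_k^*$, which gives the norm bound.

Convolution with $\Phi_N$ multiplies the $k$th term of $a_*$ by $\widehat\Phi(-2^{-N}\nu_k)$. This factor is $1$ for $k\le N-4$ and $0$ otherwise. Also $\widehat\Phi(2^{-N}\xi)=1$ on the spectrum of the $k$th term of $f$ when $k\le N-5$. Hence
\[
T^N_{[a_*]}f=\sum_{k\le N-5}u_k+e^{-2\pi i\langle\nu_{N-4},\cdot\rangle}\,\Phi_N*\big(e^{2\pi i\langle\nu_{N-4},\cdot\rangle}u_{N-4}\big),
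\]
and the last term is $O(u^*_{N-4})$.
\end{proof}

Under \eqref{C}, $u_k^*\to0$ almost everywhere in (2). So every $T_{[a]}$ maps $X^m$ boundedly to $\widetilde X$, and $T_{[a_*]}$ is onto, with control of the norm of a preimage. Theorem \ref{range} is therefore reduced to the identity $\widetilde X=\mathcal R(X)$, with equivalent quasi-norms.

\subsection{Proof of Theorem \ref{local} and of Theorem \ref{range} for $s>0$}
Let $g=\sum_ju_j$ with $\bu$ band-limited, and let $x\in Q\in\D_k$. For $j<k$, the Taylor polynomial of $u_j$ at $x_Q$ of degree $M-1$ approximates $u_j$ on $3Q$ with error $O(2^{(j-k)M}u_j^*(x))$. Taking for $\pi$ the sum of these polynomials, which is $0$ when $k=0$, we get
\[
\omega_k(g)^\vartheta\lesssim\sum_{n\ge1}\big(2^{-nM}u^*_{k-n}\big)^\vartheta+\sum_{n\ge0}\big(\A_ku_{k+n}\big)^\vartheta .
\]
Apply \eqref{conv} and Lemma \ref{max}, with \eqref{down} for the first sum and \eqref{up} for the second. The resulting series
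\[
\sum_n(n+1)^{\vartheta/q}2^{-n(M-s)\vartheta}\qquad\text{and}\qquad\sum_n2^{-ns\vartheta}
\]
converge because $0<s<M$. Hence
\[
\nn{\{\omega_k(g)\}}_X\lesssim\nn{\bu}_X,\qquad[\{\omega_k(g)\}]_\mu\lesssim\nn{\bu}_\mu .
\]
The first bound shows $\widetilde X\hookrightarrow\mathcal R(X)$. The second, with $r=q$ and Proposition \ref{red}(1), is the inequality of Theorem \ref{local}. The convergence asserted there holds because $\|u_k\|_{L^q(P)}\le2^{-sk}|P|^{1/q}[\bu]_\mu$ for $k\ge\mu$ and $P\in\D_\mu$.

Conversely, let $g\in\mathcal R(X)$, and let $\pi_Q$ attain $\osc(g,Q)$. For each $k$ take a smooth partition of unity $\{\eta_Q\}_{Q\in\D_k}$ with $\eta_Q\ge0$, $\operatorname{supp}\eta_Q\subset2Q$ and $|\partial^\alpha\eta_Q|\lesssim2^{k|\alpha|}$. Put $G_k=\sum_{Q\in\D_k}\eta_Q\pi_Q$, so that $G_0=0$. On $Q\in\D_k$,
\begin{equation}\label{diff}
G_{k+1}-G_k=\sum_{R\in\D_{k+1}}\eta_R(\pi_R-\pi_Q)-\sum_{R\in\D_k}\eta_R(\pi_R-\pi_Q).
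\end{equation}
Only the cubes $R\in\D_k\cup\D_{k+1}$ that touch $Q$ contribute. We call them the \emph{neighbours} of $Q$.

Let $\lambda_k$ be equal on $Q$ to the maximum of $\osc(g,R)$ over the neighbours $R$. Then $\lambda_k\lesssim\omega_k^*+\omega_{k+1}^*$, so $\nn{\boldsymbol\lambda}_X\lesssim\|g\|_{\mathcal R(X)}$. Each neighbour lies in $3Q\cap3R$. Since all quasi-norms on the polynomials of degree less than $M$ are equivalent, $|\partial^\alpha(\pi_R-\pi_Q)|\lesssim2^{k|\alpha|}\lambda_k$ on $Q$. By \eqref{diff}, $w_k=G_{k+1}-G_k$ satisfies the hypothesis of Lemma \ref{smooth}.

Finally $\int_Q|g-G_k|^r\lesssim\int_Q\lambda_k^r$, and $\|\lambda_k\|_p\lesssim2^{-sk}$. Thus $G_k\to g$ in $L^r_{loc}$ and $g=\sum_kw_k$. Lemma \ref{smooth} gives $\|g\|_{\widetilde X}\lesssim\|g\|_{\mathcal R(X)}$.\qed

\subsection{Proof of Theorem \ref{range} for $s=0$}

\subsubsection*{The targets $L^p$ and $C_u$}
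The embedding $\widetilde X\hookrightarrow\mathcal R(X)$ follows from \eqref{zero}. For $X=B_\infty^{0,q}$ the series converges uniformly and its terms lie in $C_u$.

Conversely, let $g\in\mathcal R(X)$. Functions with compact spectrum are dense in this space, so there are $k_1<k_2<\cdots$ and $G_i\in\E(2^{k_i-1})$ with $\|g-G_i\|_p\le2^{-i}\|g\|_p$. Put $G_0=0$ and $u_{k_i}=G_i-G_{i-1}$, and let all other $u_k$ vanish. Then $g=\sum_ku_k$ and
\[
\nn{\bu}_X\le\nn{\bu}_{B_p^{0,\min(p,q)}}\lesssim\|g\|_p.
\]

\subsubsection*{The target $bmo$}
Let $X=F_\infty^{0,q}$ with $q\le1$, and let $\bu$ be band-limited with $\nn{\bu}_X\le1$. Let $Q$ be any cube with $2^{-\mu-1}<l(Q)\le2^{-\mu}$, $\mu\ge0$. The mean of $\sum_{k\ge\mu}|u_k|$ over $Q$ is $O(1)$ by \eqref{zero}. The function $\sum_{k<\mu}u_k$ varies on $Q$ by $O(\sum_{k<\mu}2^{k-\mu})$. Covering larger cubes by unit cubes, we obtain $\widetilde X\hookrightarrow bmo$.

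For the converse we show:
\begin{equation}\label{approx}
\text{if }\|g\|_{bmo}\le1,\text{ there is }v\text{ with }\|v\|_{\widetilde X}\lesssim1\text{ and }\|g-v\|_\infty\le1/6 .
\end{equation}

\emph{Stopping cubes.} Let $\mathcal T$ be the smallest family that contains $\D_0$ and contains, with each member $U$, the maximal dyadic $Q\subset U$ with $|g_Q-g_U|>1/6$. These $Q$ are the children of $U$.

Fix $U_0\in\mathcal T$. Let $g^{(i)}$ be the function on $U_0$ obtained by replacing $g$ with its mean on each descendant of $U_0$ of generation $i$. These functions form a martingale, and $|g^{(i+1)}-g^{(i)}|>1/6$ on the cubes of generation $i+1$. By orthogonality and the John--Nirenberg inequality,
\[
\sum_{U\in\mathcal T,\ U\subsetneq U_0}|U|\le36\int_{U_0}|g-g_{U_0}|^2\lesssim|U_0|.
\]
Applying this to the maximal members of $\mathcal T$ inside a dyadic cube $P$, we get
\begin{equation}\label{pack}
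\sum_{U\in\mathcal T,\ U\subset P}|U|\lesssim|P| .
\end{equation}

\emph{The approximation.} Let $Q^\circ$ be the smallest member of $\mathcal T$ containing $Q$, and let $\pi_Q$ be the constant $g_{Q^\circ}$. Then $|\pi_Q-g_Q|\le1/6$. Define $G_k=\sum_{Q\in\D_k}\eta_Q\pi_Q$ as before, and put $w_0=G_1$ and $w_k=G_{k+1}-G_k$ for $k\ge1$.

Since $\|g\|_{bmo}\le1$, we have $|\pi_R-\pi_Q|\lesssim1$ for each neighbour $R$ of $Q$, and $|\pi_Q|\lesssim1$ for $Q\in\D_1$. Call $Q$ \emph{bad} if $R^\circ\ne Q^\circ$ for some neighbour $R$. Let $\lambda_0=1$, and for $k\ge1$ let $\lambda_k$ be the indicator of the union of the bad cubes in $\D_k$. By \eqref{diff}, $|\partial^\alpha w_k|\lesssim2^{k|\alpha|}\lambda_k$.

\emph{Packing of the bad cubes.} If $Q$ is bad, then $\overline Q$ meets $\partial U$ for some $U\in\mathcal T$ with $l(Q)\le2l(U)$. Indeed, take $U=R^\circ$ if $Q\not\subset R^\circ$. Otherwise $Q^\circ\subsetneq R^\circ$, so $R$ is disjoint from $Q^\circ$, and we take $U=Q^\circ$. For any dyadic $U$, the measures of the dyadic cubes $Q$ with $l(Q)\le2l(U)$ and $\overline Q\cap\partial U\ne\emptyset$ have sum $O(|U|)$.

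Now fix $P$ and consider the bad cubes $Q\subset P$. If $l(U)\le l(P)$, then $U\subset3P$, and these cubes contribute $O(|P|)$ by \eqref{pack}. If $l(U)>l(P)$, then $\partial U$ misses the interior of $P$. So $\overline Q$ meets $\partial P$, and these cubes also contribute $O(|P|)$. Thus $\nn{\boldsymbol\lambda}_X\lesssim1$.

By Lemma \ref{smooth}, $v=\sum_kw_k=\lim_kG_k$ satisfies $\|v\|_{\widetilde X}\lesssim1$. At a Lebesgue point $x$ of $g$ we have $\limsup_k|G_k(x)-g(x)|\le1/6$. This proves \eqref{approx}.

\emph{Iteration.} Since $\|g-v\|_{bmo}\le3\|g-v\|_\infty\le1/2$, we may iterate \eqref{approx}. We obtain $g=\sum_iv_i$ almost everywhere, with $\|v_i\|_{\widetilde X}\lesssim2^{-i}$. Add the representing sequences of the $v_i$ term by term. Each of these sums converges uniformly, so the result is band-limited. By \eqref{conv} it has quasi-norm $O(1)$, and by \eqref{zero} its sum is $g$. Hence $bmo\hookrightarrow\widetilde X$.\qed

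\subsection{Proof of Theorem \ref{weak}}
Take $\bu$ from Proposition \ref{red}(1), shifted so that $A=1/2$. By \eqref{mass}, since $s=\tau_q$,
\begin{equation}\label{massq}
\beta_Q^q\lesssim|Q|\inf_Q\,(2^{sk}u_k^*)^q,\qquad Q\in\D_k .
\end{equation}
In case (1) this and Lemma \ref{max} give
\begin{equation}\label{locmass}
\sum_{Q\subset R}\beta_Q^q\lesssim|R|\,\|f\|_{m,\mu}^q,\qquad R\in\D_\mu .
\end{equation}
Since $q<1$, the sums $\sum_{Q\subset R}\beta_Q$ are bounded uniformly in $R$. The $u_k$ with $k<\mu$ are bounded functions. So $g=\sum_ku_k$ converges in $S'$. In case (2) the space $F_p^{s,q}$ is regular, and the same holds by Lemma \ref{reg}.

Let $K=2d/q$. On $\R^d\times\{0,1,2,\dots\}$ define
\[
H_Q(x,j)=\beta_Q2^{jd/q}(1+2^j|x-x_Q|)^{-K}\quad\text{if }2^{-j}\ge l(Q),
\]
and $H_Q(x,j)=0$ otherwise. As $s+d=d/q$, \eqref{kernel} yields
\begin{equation}\label{dom}
2^{sj}|\Pi_jg(x)|\lesssim\sum_Q(1+2^j|x-x_Q|)^{-K}H_Q(x,j).
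\end{equation}

Let $w\ge0$ be a weight, and let $\nu_w$ be the product of $w\,dx$ and counting measure. Put $A_j=\beta_Q2^{jd/q}/\lambda$. The set $\{x:H_Q(x,j)>\lambda\}$ is empty unless $A_j>1$ and $2^{-j}\ge l(Q)$. In that case it lies in the ball about $x_Q$ of radius $2^{-j}A_j^{1/K}\ge l(Q)$. The $w$-measure of this ball is at most a constant times
\[
2^{-jd}A_j^{q/2}\inf_Q\mathcal Mw=(\beta_Q/\lambda)^qA_j^{-q/2}\inf_Q\mathcal Mw .
\]
The sum over $j$ is geometric, so
\begin{equation}\label{one}
\sup_{\lambda>0}\lambda^q\nu_w\{H_Q>\lambda\}\lesssim\beta_Q^q\inf_Q\mathcal Mw .
\end{equation}
We now use the summation lemma of Stein, Taibleson and Weiss \cite{STW}. For $0<q<1$, any measure $\nu$ and functions $H_i\ge0$, it states that
\[
\sup_\lambda\lambda^q\nu\Big\{\sum_iH_i>\lambda\Big\}\le\frac{2-q}{1-q}\sum_i\sup_\lambda\lambda^q\nu\{H_i>\lambda\}.
\]

For (1), take $w=1$ and restrict to $x\in P$ and $j\ge\mu$. Only cubes with $l(Q)\le2^{-\mu}$ occur in \eqref{dom}. If $Q\subset P+2^{-\mu}z$ with $z\in\mathbb Z^d$, the factor in front of $H_Q$ is $O((1+|z|)^{-K})$. By \eqref{one}, the summation lemma and \eqref{locmass}, the left side of (1) is at most a constant times
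\[
\frac1{|P|}\sum_{z\in\mathbb Z^d}(1+|z|)^{-2d}\sum_{Q\subset P+2^{-\mu}z}\beta_Q^q\lesssim\|f\|_{m,\mu}^q .
\]

For (2), the summation lemma with \eqref{dom}, \eqref{one} and \eqref{massq} gives
\[
\lambda^q\int\#\{j:2^{sj}|\Pi_jg|>\lambda\}\,w\lesssim\int\sum_k(2^{sk}u_k^*)^q\,\mathcal Mw .
\]
Take the supremum over $w$ in the unit ball of $L^{(p/q)'}$. The operator $\mathcal M$ is bounded on this space because $(p/q)'>1$. Lemma \ref{max} and Proposition \ref{red}(1) finish the proof.\qed

\subsection{Proof of Theorem \ref{suff}}
Convergence in $S'$ follows from Proposition \ref{red}(1) and Lemma \ref{reg}(1). It remains to show that $\widetilde X\hookrightarrow Y$. Under (A2) we have $\widetilde X=\mathcal R(X)\hookrightarrow F_p^{0,2}$. Under (A3), use Lemma \ref{reg}(2).

Assume (A1). If $X$ is a Besov space, or if $q\ge p$, then $\widetilde X=X$ by Lemma \ref{reg}(3). So let $X=F_p^{s,q}$ with $q<p$. If $Y=F_p^{s,t}$, then $q\le t$ and $s>\tau_{p,t}$, so $\widetilde X\hookrightarrow\widetilde Y=Y$.

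For any other $Y$, put $Z=F_p^{s,p}=B_p^{s,p}$. Then $\widetilde X\hookrightarrow\widetilde Z=Z$, and we check that $Z\hookrightarrow Y$. By (E1) we may assume $p\le p_1$ and $s-d/p=s_1-d/p_1$. If $Y$ is a Besov space, then $X\hookrightarrow Y$ forces $p\le q_1$. If $Y$ is a Triebel--Lizorkin space, then $p<p_1$. In both cases (E2) gives $Z\hookrightarrow Y$.\qed

\section{Proof of negative results}\label{s5}

\subsection{Proof of Theorem \ref{carpet}}
We place bumps in the holes of a carpet whose holes are very small. Let $b=2^n$, $L=b^d$ and $K_0=[0,1)^d$. Suppose $K_{i-1}$ is a union of cubes from $\D_{n(i-1)}$, and let $Z_i$ be the set of their lower corners. Put
\[
E_i=\bigcup_{z\in Z_i}\big(z+b^{-i}[0,1)^d\big),\qquad K_i=K_{i-1}\setminus E_i,\qquad1\le i\le L .
\]
The sets $E_i$ are disjoint, $Z_i\subset b^{1-i}\mathbb Z^d$, and
\begin{equation}\label{holes}
\sum_{i=1}^Lb^{-id}\,\#Z_i=\sum_{i=1}^L|E_i|=1-(1-b^{-d})^L\ge\tfrac12 .
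\end{equation}
Define
\[
u_{ni}(x)=b^{-i(s+d)}\sum_{z\in Z_i}\Phi_{ni}(x-z),\qquad\lambda_{ni}=b^{-is}\chi_{E_i},
\]
and let all other $u_k$ and $\lambda_k$ vanish. Put $g=\sum_ku_k$.

The rapid decay of $\Phi$ gives $|u_k|\lesssim\lambda_k^*$. As the $E_i$ are disjoint subsets of the unit cube, $\nn{\boldsymbol\lambda}_{F_p^{s,q}}\le1$ for all $p$ and $q$. By Lemma \ref{max} and Proposition \ref{red}(2), applied after a fixed shift, $g=T_{[a_*]}f_n$ with $f_n\in S$ and $\|f_n\|_{F_p^{s+m,q}}\lesssim_{p,q}1$.

Let $n_0\ge\max(2,\mu)$ be a large constant. Let $j=ni-l$ with $1\le i\le L$ and $1\le l\le n-n_0$. Then $\phi_j*\Phi_{ni'}$ vanishes for $i'<i$ and equals $\phi_j$ for $i'\ge i$. Since $s+d=d/t$,
\[
2^{sj}\Pi_jg(x)=2^{-ld/t}\sum_{h=0}^{L-i}b^{-h(s+d)}\sum_{z\in Z_{i+h}}\phi(2^j(x-z)).
\]
Fix a ball $B$ on which $|\phi|\ge3c>0$, and let $x\in z_0+2^{-j}B$ with $z_0\in Z_i$.
\begin{itemize}
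\item The term with $h=0$ and $z=z_0$ has modulus at least $3c$.
\item We have $2^jZ_i\subset2^{n-l}\mathbb Z^d$ and $n-l\ge n_0$. So the other terms with $h=0$ add up to less than $c$ if $n_0$ is large.
\item For $h\ge1$ we have $2^jZ_{i+h}\subset\varepsilon\mathbb Z^d$, where $\varepsilon=2^{-l}b^{1-h}\in[b^{-h},1]$. The inner sum is therefore $O(b^{hd})$. These terms add up to $O(b^{-s})$, which is less than $c$ for large $n$.
\end{itemize}
Thus $2^{sj}|\Pi_jg|>c\,2^{-ld/t}$ on the balls $z_0+2^{-j}B$.

For fixed $j$ these balls are disjoint if $n_0$ is large, and their total measure is $2^{ld}|E_i||B|$. All of them lie in a bounded set $\Omega$ independent of $n$. Summing over $i$ and using \eqref{holes}, we find that
\[
\sum_{j\ge\mu}\big|\{x\in\Omega:2^{sj}|\Pi_jg(x)|>c\,2^{-ld/t}\}\big|\ge\tfrac12|B|\,2^{ld},\qquad1\le l\le n-n_0 .
\]
Each of these $n-n_0$ geometrically spaced levels contributes a fixed amount to the $\gamma$th power of the $L^{t,\gamma}$ quasi-norm. That quasi-norm on $\Omega\times\{j\ge\mu\}$ is therefore $\gtrsim n^{1/\gamma}$. Finally, the number of cubes of $\D_\mu$ needed to cover $\Omega$ does not depend on $n$.\qed

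\subsection{Proof of Theorem \ref{nec}(1)}
By the hypothesis and Proposition \ref{red}(2),
\begin{equation}\label{apriori}
\Big\|\sum_ku_k\Big\|_Y\lesssim\nn{\bu}_X
\end{equation}
for every finite band-limited sequence of Schwartz functions. We shall use the Fatou property: $\|g\|_Y\le\liminf_n\|g_n\|_Y$ if $g_n\to g$ in $S'$. It holds because $\Pi_kg_n\to\Pi_kg$ pointwise.

\subsubsection*{$X$ is regular}
Otherwise either $s<\tau_p$, or $s=\tau_p$ and $q>1$ with $X$ a Besov space or $p\ge1$. For $n<k\le2n$ put $u_k=\Phi/n$ if $p\ge1$, and $u_k=\Phi_k/n$ if $p<1$. Let the other terms vanish. Then $\|u_k\|_p\approx2^{-k\tau_p}/n$.

In the first case $\nn{\bu}_X$ decays exponentially in $n$. In the second, $\nn{\bu}_X\lesssim n^{1/q-1}$. But $\Pi_0\sum_ku_k$ is a fixed nonzero function, namely $\Phi*\Phi$ or $\Phi$. This contradicts \eqref{apriori}.

\subsubsection*{The embedding $\widetilde X\hookrightarrow Y$}
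Given a band-limited $\bu$ with $\nn{\bu}_X<\infty$, apply \eqref{apriori} to the Schwartz functions $\Psi(\cdot/N)u_k$, $k\le N$. By Lemma \ref{reg}(1), their sums tend to $\sum_ku_k$ in $S'$. The Fatou property gives $\widetilde X\hookrightarrow Y$, and in particular $X\hookrightarrow Y$.

\subsubsection*{The case \textup{(R1)}}
Suppose $(X,Y)=(F_p^{s,q},F_p^{s,q_1})$ with $s\le\tau_{q_1}$. Put $t=d/(d+s)$. Then $s=\tau_t$ and $q_1\le t<\min(1,p)$. By (E3) and H\"older's inequality,
\[
\sup_{P\in\D_1}\int_P\sum_{k\ge1}2^{skt}|\Pi_kg|^t\lesssim\|g\|_{F_p^{s,t}}^t\lesssim\|g\|_Y^t .
\]
Theorem \ref{carpet} with $\gamma=t$ now contradicts the hypothesis. So (A1) holds.

\subsubsection*{The case \textup{(R2)}}
Here $\widetilde X=F_p^{0,2}$, and (A2) follows, unless $X=B_\infty^{0,q}$. In that case $C_u\hookrightarrow Y$. Testing on constants and on $e^{2\pi i2^kx_1}$ gives $p_1=\infty$ and $s_1\le0$. If $s_1<0$, then (A2) holds by (E1). Let $s_1=0$.

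For widely separated points $y_k$, the function $\sum_{k=1}^n\phi(2^k(x-y_k))$ has supremum norm $O(1)$ and $B_\infty^{0,q_1}$ quasi-norm $\gtrsim n^{1/q_1}$. So $Y$ is not $B_\infty^{0,q_1}$ with $q_1<\infty$, and hence $Y=F_\infty^{0,q_1}$.

The Riesz product
\[
R_n(x)=\prod_{k=1}^n\big(1+in^{-1/2}\cos(2\pi4^kx_1)\big)
\]
satisfies $|R_n|\le e^{1/2}$. For $1\le k\le n$, the Fourier coefficient of $\Pi_{2k}R_n$ at $4^ke_1$ is $i/(2\sqrt n)$. Thus $\int_{[0,1)^d}|\Pi_{2k}R_n|\ge1/(2\sqrt n)$, and $\|R_n\|_{F_\infty^{0,t}}\gtrsim n^{1/t-1/2}$ for $1\le t<2$. By (E3) we conclude that $q_1\ge2$, which is (A2).

\subsubsection*{The case \textup{(R3)}}
We first show that $p_1\ge\rho$. If $\rho=p$, this is (E1). Otherwise $X=B_p^{s,q}$ and $\rho=q$. Take $u_k=\Phi_k(\cdot-y_k)$ for $1\le k\le n$. Then $\nn{\bu}_X\approx n^{1/q}$. The function $\Pi_0\sum_ku_k=\sum_k\Phi(\cdot-y_k)$ has $L^{p_1}$ quasi-norm $\approx n^{1/p_1}$ when the $y_k$ are far apart. So $p_1\ge q$.

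Next, \eqref{apriori} for the single term $u_k=\Phi_k$ shows that $\sup_k\|\Phi_k\|_Y<\infty$. By the Fatou property, the Dirac mass $\delta$ belongs to $Y$. Since $\Pi_j\delta=\phi_j$ for $j\ge1$, this forces $s_1-d/p_1\le-d=\tau_\rho-d/\rho$. If the inequality is strict, (E1) gives (A3).

Suppose equality holds. If $Y$ is a Besov space, then $\delta\in Y$ forces $q_1=\infty$, and (E2) gives (A3). If $Y=F_\infty^{-d,q_1}$, then (E2) again gives (A3).

The remaining case, $Y=F_{p_1}^{s_1,q_1}$ with $p_1<\infty$, cannot occur. To see this, choose a ball $B$ inside an annulus $\{R<|x|<2R\}$ on which $|\phi|$ is bounded below. The sets $2^{-j}B$ are disjoint, and $\int_{2^{-j}B}(2^{s_1j}|\phi_j|)^{p_1}\gtrsim1$ for every $j$. So $\delta\notin Y$.\qed

\medskip
Corollary \ref{cor} follows from Theorems \ref{suff} and \ref{nec}(1) together with (E3). Condition (A3) does not arise there, since $\delta\in B_\rho^{\tau_\rho,\infty}$ but $\delta\notin F_p^{\tau_p,t}$ for $p\le1$.

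\subsection{Proof of Theorem \ref{nec}(2)}
By Proposition \ref{red}(2), it suffices to find uniformly bounded $u_k\in\E(2^{k-1})$ with $\nn{\bu}_X<\infty$ and $|\sum_{k\le N}u_k|\to\infty$ on a set of positive measure. If $s<0$, or if $s=0$ and $q>1$, take $u_k=\Phi/k$ for $k\ge2$.

The remaining case is $X=B_p^{0,q}$ with $p<q\le1$. List the dyadic subcubes $Q_1,Q_2,\dots$ of $[0,1)^d$ in order of decreasing size, so that $|Q_k|\approx1/k$. For a small $c>0$ put
\[
u_k(x)=\big|\Psi\big(c(x-x_{Q_k})/l(Q_k)\big)\big|^2 .
\]
Then $u_k\in\E(2^{k-1})$, $u_k\ge1/2$ on $Q_k$, and $\sum_k\|u_k\|_p^q\approx\sum_kk^{-q/p}<\infty$. But $\sum_ku_k=\infty$ on $[0,1)^d$.\qed

\begin{remark}
Theorem \ref{weak}(1) is false for $q\ge1$, where $s=\tau_q=0$. For $q>1$, take $u_k=\phi_\mu/n$ for $n<k\le2n$ in Proposition \ref{red}(2). The resulting $f$ tends to $0$ in $F_\infty^{m,q}$, while $T_{[a_*]}f=\phi_\mu$.

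For $q=1$, the functions $g_n=n^{-1/2}\sum_{k=1}^ne^{2\pi i2^kx_1}$ are bounded in $F_\infty^{0,2}=bmo$. By Theorem \ref{range}, they are images under $T_{[a_*]}$ of a bounded sequence in $F_\infty^{m,1}$. Since $|\Pi_kg_n|=n^{-1/2}$ for $1\le k\le n$, the left side of the inequality is $\gtrsim n^{1/2}$ when $\lambda=\frac12n^{-1/2}$ and $n$ is large.
\end{remark}

\end{document}
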